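\documentclass[12pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem*{facts}{Facts}
\newtheorem*{nota}{Notation}

\newcommand\nn{\mathbb{N}}
\newcommand\zz{\mathbb{Z}}
\newcommand\rr{\mathbb{R}}
\newcommand\cc{\mathbb{C}}
\newcommand\kk{\mathbb{K}}
\newcommand\ff{\mathbb{F}}
\newcommand\one{\mathbf{1}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\dist}{dist}

\title{Radial rapid decay without rapid decay: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boyer, Pinochet Lobos and Pittet gave a dynamical criterion for radial rapid decay (RRD), and used it to show that $\SL_2(\ff_q[X,X^{-1}])$ has RRD but not rapid decay. We derive their criterion from the triangle inequality for a weighted $\ell^2$ norm, quoting no other result. We then recover their example by counting, with no boundary representation and no ergodic theory. The same count shows that the direct product of any finitely generated group with a free group of large rank has RRD for a word length.
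\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A group has rapid decay (RD) when the norm of a convolution operator exceeds the $\ell^2$ norm of its kernel by at most a polynomial in the radius of the support. Haagerup \cite{Haa} proved this for free groups, and Jolissaint \cite{Jol} began the general theory. Asking for the inequality only when the kernel is radial gives property RRD. It was established by Valette \cite{Val} for groups acting simply transitively on $\tilde A_n$-buildings, and by Perrone \cite{Per} for cocompact lattices in semisimple Lie groups.

Chatterji \cite{Cha} asked for a discrete group that separates the two properties. Boyer, Pinochet Lobos and Pittet \cite{BPP} provided one. Their main theorem is a criterion for RRD in terms of a Koopman representation, and its proof rests on a spectral comparison lemma of Shalom \cite[Lemma 2.3]{Sha}. To apply it to $\SL_2(\ff_q[X,X^{-1}])$, they compute a Harish-Chandra function, use the Riesz--Thorin theorem, and appeal to the ergodic theory of lattices \cite{GN} to count group elements.

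We shorten both parts. The criterion follows from a single pointwise inequality, and its proof takes half a page. The example can be treated without the criterion: it is enough to count descendants in a tree and coprime pairs of polynomials. The tree count also gives an easier answer to Chatterji's question, namely $(\zz/2\zz\wr\zz)\times F_5$ with its usual word length.

\begin{nota}
We write $F_r$ for the free group of rank $r$, $\one_E$ for the indicator function of a set $E$, and $\delta_\gamma$ for $\one_{\{\gamma\}}$. Statements of \cite{BPP} are numbered as in its arXiv version of June 2020.
\end{nota}

\section{Statement of the results}

\subsection{The criterion}

\subsubsection{General framework}

Let $\Lambda$ be a discrete group and $\cc[\Lambda]$ the space of finitely supported functions on it. For $f\in\cc[\Lambda]$, let $\|f\|_{op}$ be the norm of $\xi\mapsto f*\xi$ on $\ell^2(\Lambda)$.

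\begin{defi}[Lengths and decay]
A \textbf{length function} is a subadditive map $L:\Lambda\to\rr_+$ with $L(e)=0$ and $L(\gamma^{-1})=L(\gamma)$. It is \textbf{proper} if its balls are finite. Put
\[C_n:=\{\gamma\in\Lambda \mid n\le L(\gamma)<n+1\},\]
and let $L(f)$ be the maximum of $L$ on the support of $f$. The group has \textbf{RD} with respect to $L$ if, for some polynomial $Q$,
\[\|f\|_{op}\le Q(L(f))\,\|f\|_2\]
for all $f\in\cc[\Lambda]$. It has \textbf{RRD} if this holds for the \textbf{radial} $f$, those for which $f(\gamma)$ depends only on $L(\gamma)$.
\end{defi}

Indices $n$ with $C_n=\varnothing$ are ignored throughout. If $f=\sum_n a_n\one_{C_n}$ and $P$ is a polynomial, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\sum_n P(n)\sqrt{|C_n|}\,|a_n|\le\Big(\sum_{n\le L(f)}P(n)^2\Big)^{1/2}\|f\|_2 .
\end{equation}
When $L$ is integer-valued, every radial $f$ has this form. In that case, by \eqref{CS} and the triangle inequality, RRD follows from any bound
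\begin{equation}\label{spheres}
\|\one_{C_n}\|_{op}\le P(n)\sqrt{|C_n|}\qquad\text{for all } n.
\end{equation}

\begin{defi}[Koopman representation]
Let $\Lambda$ act measurably on a probability space $(B,\nu)$, preserving null sets. The \textbf{Koopman representation} is the unitary representation on $L^2(B,\nu)$ given by
\[(\pi(\gamma)h)(b):=\Big(\frac{d\gamma_*\nu}{d\nu}(b)\Big)^{1/2}h(\gamma^{-1}b).\]
Its \textbf{Harish-Chandra function} is $\Xi(\gamma):=\langle\pi(\gamma)\one_B,\one_B\rangle>0$.
\end{defi}

Here is the main theorem of \cite{BPP}, with an explicit inequality added.

\begin{thm}[The dynamical criterion]\label{criterion}
Let $L$ be a proper length function on $\Lambda$, and let $\pi$ and $\Xi$ be as above. Suppose that a polynomial $P$ and a constant $M$ satisfy, for all $n$:
\begin{enumerate}
\item[(i)] $\Xi(\gamma)\le P(n)/\sqrt{|C_n|}$ for every $\gamma\in C_n$;
\item[(ii)] the operator $\displaystyle M_n:=\frac1{|C_n|}\sum_{\gamma\in C_n}\frac{\pi(\gamma)}{\Xi(\gamma)}$ has norm at most $M$ on $L^2(B,\nu)$.
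\end{enumerate}
Then, for every $f\in\cc[\Lambda]$,
\begin{equation}\label{main}
\|f\|_{op}\le M\sum_n P(n)\sqrt{|C_n|}\,\max_{C_n}|f| .
\end{equation}
Hence the RD inequality holds for all $f$ that are constant on each $C_n$. In particular, if $L$ is integer-valued, $\Lambda$ has RRD with respect to $L$.
\end{thm}

\subsubsection{Comments on integer values}

The statement of \cite[Theorem 1]{BPP} does not require $L$ to be integer-valued, but its proof assumes this from the outset. The assumption cannot be dropped from the last sentence of Theorem \ref{criterion}.

To see this, take an integer-valued $L$ satisfying (i) and (ii). Choose numbers $\varepsilon(\gamma)\in[\frac12,1)$, for $\gamma\ne e$, so that $\varepsilon(\gamma)=\varepsilon(\gamma')$ exactly when $\gamma'=\gamma^{\pm1}$, and put $\varepsilon(e)=0$. Then $L':=L+\varepsilon$ is a proper length function with the same sets $C_n$, so it also satisfies (i) and (ii). Every symmetric function is $L'$-radial, and any $f$ is dominated by the symmetric function $\gamma\mapsto|f(\gamma)|+|f(\gamma^{-1})|$. Thus RRD for $L'$ implies RD. But the group $\Gamma$ below satisfies (i) and (ii), by \cite[Section 5]{BPP}, and does not have RD.

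\subsubsection{Comments on earlier work}

Shalom's lemma gives $\|f\|_{op}\le\|\pi(f)\|$ for $f\ge0$. It is usually proved by expressing $\|f\|_{op}$ through return probabilities (see \cite[Section 5.3]{Bek}), and it remains the standard way to pass from a boundary to the regular representation, for instance in \cite{BN}.

We use a square function instead. The idea of taking pointwise norms is Herz's \cite{Her}; see \cite[Section 6]{BG}, and \cite[Section 5]{DI} for Koopman representations of groupoids. Our square function is what results from combining it with Fell's absorption principle \cite{Fel}, so we claim no novelty for the device itself. Once it is written down, neither principle has to be invoked, and hypothesis (i) can be inserted pointwise, with no separate comparison of operator norms.

The hypotheses are those of \cite{BPP}, so the applications given there to lattices in Lie groups are unchanged. We do not need, and do not reprove, the sufficient condition for (ii) in \cite[Theorem 2]{BPP}.

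\subsection{Groups with RRD and without RD}

\subsubsection{Products of trees}

The examples all come from the following estimate.

\begin{thm}[Spheres in a product of trees]\label{trees}
Let $q\ge1$, and let $\Lambda$ act by automorphisms on each of $d$ trees, all $(q+1)$-regular. Give the product $V$ of their vertex sets the sum $\dist$ of the $d$ distances. Suppose that $v\in V$ has a stabilizer of finite order $s$, and put $L(\gamma):=\dist(v,\gamma v)$. Then
\[\|\one_{C_n}\|_{op}\le s\,(n+1)^{2d-1}q^{n/2}.\]
\end{thm}

Estimates of this kind are classical, going back to \cite{Haa} for one tree; see \cite{RRS} for two. The proof uses the familiar shift towards an end, as in \cite{HSS}. What matters here is that only one stabilizer enters, and that no cocompactness is needed.

\subsubsection{The group $\SL_2(A)$}

Let $q$ be a prime power, $A:=\ff_q[X,X^{-1}]$ and $\Gamma:=\SL_2(A)$. Let $\kk_0$ and $\kk_\infty$ be the completions of $\ff_q(X)$ in which $|X|_0=q^{-1}$ and $|X|_\infty=q$. Let $T_0$ and $T_\infty$ be their Bruhat--Tits trees. Choose any vertices $v_0\in T_0$ and $v_\infty\in T_\infty$, and put
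\[L(\gamma):=\dist(v_0,\gamma v_0)+\dist(v_\infty,\gamma v_\infty).\]

\begin{coro}[{\cite[Corollary 1]{BPP}}]\label{corSL}
For every choice of $v_0$ and $v_\infty$, the group $\Gamma$ has RRD with respect to $L$.
\end{coro}

\subsubsection{Direct products and the failure of RD}

Put
\[D:=\begin{pmatrix}X&0\\0&X^{-1}\end{pmatrix},\qquad u_b:=\begin{pmatrix}1&b\\0&1\end{pmatrix}\quad(b\in A).\]
Let $W\le\Gamma$ be generated by $S_W:=\{D^{\pm1}\}\cup\{u_\beta\mid\beta\in\ff_q^\times\}$. This is the lamplighter group $\ff_q\wr\zz$.

\begin{coro}\label{corprod}\leavevmode
\begin{enumerate}
\item Let $H$ be any group with a finite symmetric generating set $S$, and let $2r-1\ge|S|^2$. Then $H\times F_r$ has RRD for the word length defined by $S$ and a basis of $F_r$.
\item The group $W$ has RRD for no proper length function, and a group containing $W$ has RD for no proper length function.
\end{enumerate}
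Consequently $\Gamma$, and $W\times F_r$ for $2r-1\ge(q+1)^2$, have RRD but not RD, and contain a finitely generated subgroup that has RRD for none of its word lengths.
\end{coro}

For $q=2$ we may take $r=5$. Corollary \ref{corprod} contains \cite[Corollary 2]{BPP}, which asks for a length quasi-isometric to a word length and relies for this on \cite{LMR}. On $W\times F_r$ our length is itself a word length. We have not found part (1) in the literature. Part (2) is Jolissaint's obstruction \cite{Jol}, applied to a lamplighter subgroup as in \cite{BPP}; we include a proof.

\subsection{Structure of the paper}

Sections \ref{sec:crit} and \ref{sec:trees} prove the two theorems, independently of each other. Sections \ref{sec:SL} and \ref{sec:prod} deduce the two corollaries from Theorem \ref{trees}. The only outside results used in these proofs are the textbook facts on Bruhat--Tits trees listed in Section \ref{sec:length}, and they serve only for Corollary \ref{corSL}.

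\section{Proof of the criterion (Theorem \ref{criterion})}\label{sec:crit}

\begin{proof}[Proof of Theorem \ref{criterion}]
To each $\xi\in\cc[\Lambda]$ attach the nonnegative function on $B$
\[\xi^\sharp:=\Big(\sum_{x\in\Lambda}|\xi(x)|^2\,(\pi(x)\one_B)^2\Big)^{1/2}.\]
It has three properties.
\begin{enumerate}
\item[(a)] $\|\xi^\sharp\|_2=\|\xi\|_2$, because each $\pi(x)\one_B$ is a unit vector.
\item[(b)] $(\delta_\gamma*\xi)^\sharp=\pi(\gamma)\xi^\sharp$. Indeed $\pi(\gamma)$ is a change of variable followed by multiplication by a positive function, so both sides have square $\sum_x|\xi(x)|^2(\pi(\gamma x)\one_B)^2$.
\item[(c)] For almost every $b$, the map $\xi\mapsto\xi^\sharp(b)$ is a weighted $\ell^2$ norm.
\end{enumerate}
Let $a_n:=\max_{C_n}|f|$. By (i), we have $|f(\gamma)|\le a_nP(n)/(\sqrt{|C_n|}\,\Xi(\gamma))$ for $\gamma\in C_n$. Apply the triangle inequality (c) to $f*\xi=\sum_\gamma f(\gamma)\,\delta_\gamma*\xi$, then (b), then this bound. Almost everywhere,
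\[0\le(f*\xi)^\sharp\le\sum_{\gamma}|f(\gamma)|\,\pi(\gamma)\xi^\sharp\le\sum_n a_nP(n)\sqrt{|C_n|}\;M_n\xi^\sharp .\]
Taking $L^2$ norms and using (a) and (ii), we get
\[\|f*\xi\|_2\le M\sum_n a_nP(n)\sqrt{|C_n|}\;\|\xi\|_2 .\]
This is \eqref{main}, since $\cc[\Lambda]$ is dense in $\ell^2(\Lambda)$. The remaining assertions follow from \eqref{CS}.
\end{proof}

\section{Proof of Theorem \ref{trees}}\label{sec:trees}

\begin{proof}[Proof of Theorem \ref{trees}]
Fix an end of each tree; the group need not preserve it. For $i=(i_1,\dots,i_d)\in\nn^d$, let $p_i:V\to V$ move the $k$-th coordinate $i_k$ steps towards the chosen end, for each $k$. This map is $q^{|i|}$-to-one, where $|i|:=i_1+\dots+i_d$. So the fibres of $g\mapsto p_i(g^{-1}v)$ have at most $sq^{|i|}$ elements, and the operator
\[R_i:\ell^2(V)\to\ell^2(\Lambda),\qquad(R_i\varphi)(g):=\varphi(p_i(g^{-1}v)),\]
has norm at most $(sq^{|i|})^{1/2}$. The $(g,h)$ entry of the matrix of $R_iR_j^*$ is $1$ if $p_i(g^{-1}v)=p_j(h^{-1}v)$, and $0$ otherwise.

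The $(g,h)$ entry of convolution by $\one_{C_n}$ is $\one_{C_n}(gh^{-1})$. It is $1$ if $\dist(g^{-1}v,h^{-1}v)=n$, and $0$ otherwise. In a tree, a geodesic first moves towards the chosen end and then away from it. Hence, if $\dist(x,y)=n$, then $p_i(x)=p_j(y)$ for some $i,j$ with $|i|+|j|=n$.

The nonnegative matrix of $\one_{C_n}$ is therefore bounded, entry by entry, by that of
\[\sum_{|i|+|j|=n}R_iR_j^*.\]
There are at most $(n+1)^{2d-1}$ terms, each of norm at most $sq^{n/2}$.
\end{proof}

\section{Proof of Corollary \ref{corSL}}\label{sec:SL}

\subsection{Structure of the proof}

In view of Theorem \ref{trees}, we only need the nonempty spheres of $\Gamma$ to be large.

\begin{proof}[Proof of Corollary \ref{corSL}]
By Lemma \ref{length} below, $L$ takes only even values and the stabilizer of $(v_0,v_\infty)$ has finite order $s$. Theorem \ref{trees} gives $\|\one_{C_n}\|_{op}\le s(n+1)^3q^{n/2}$. By Lemma \ref{count} below, there is a constant $K$ such that $q^n\le K|C_n|$ whenever $C_n\ne\varnothing$. Thus \eqref{spheres} holds.
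\end{proof}

\subsection{The length of a matrix}\label{sec:length}

For $i\in\{0,\infty\}$, let $\mathcal O_i$ be the valuation ring of $\kk_i$, and let $o_i\in T_i$ be the class of the lattice $\mathcal O_i^2$. Put $t:=\operatorname{diag}(X,1)$.

\begin{facts}[{\cite[Chapter II, \S\S1.1--1.6]{Ser}}]\leavevmode
\begin{enumerate}
\item[(F1)] The tree $T_i$ is $(q+1)$-regular, $\GL_2(\kk_i)$ acts on it by automorphisms, and $\GL_2(\mathcal O_i)$ fixes $o_i$. The neighbours of $o_i$ form the $\GL_2(\ff_q)$-orbit of $to_i$.
\item[(F2)] For $g=(g_{\mu\nu})\in\SL_2(\kk_i)$, we have $\dist(o_i,go_i)=2\log_q\max_{\mu,\nu}|g_{\mu\nu}|_i$.
\item[(F3)] Every vertex of $T_\infty$ lies in the $\GL_2(\ff_q[X])$-orbit of $t^ko_\infty$ for some $k\ge0$.
\end{enumerate}
\end{facts}

Fact (F3) is needed only to allow arbitrary base vertices. For $(v_0,v_\infty)=(o_0,o_\infty)$, take $k=0$ below.

\begin{lem}[Length formula]\label{length}
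The function $L$ takes only even values, and vanishes on a finite set. Up to an automorphism of $\Gamma$, there is $k\ge0$ such that
\begin{equation}\label{formula}
L\begin{pmatrix}a&b\\c&d\end{pmatrix}=2\max(\deg a,\ \deg b-k,\ \deg c+k,\ \deg d)
\end{equation}
on the subgroup $\SL_2(\ff_q[X])$.
\end{lem}

\begin{proof}
By (F1), the $\GL_2(A)$-orbit of $o_0$ contains the neighbours of each of its points, so it contains every vertex of $T_0$. The subgroup $\GL_2(\ff_q[X])$ fixes $o_0$. By (F3), some element of $\GL_2(A)$ therefore sends $(v_0,v_\infty)$ to $(o_0,t^ko_\infty)$. Since $\GL_2(A)$ normalizes $\Gamma$, we may assume that this is the base point.

Now apply (F2) to $\gamma$ at the place $0$, and to $t^{-k}\gamma t^k$ at the place $\infty$. Both distances are even. The first vanishes exactly when the entries of $\gamma$ lie in $\ff_q[X]$, and then the second is the right side of \eqref{formula}. In particular, $L(\gamma)=0$ forces the entries to be polynomials of degree at most $k$.
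\end{proof}

\subsection{A lower bound for the spheres}

\begin{lem}[Sphere counting]\label{count}
For $m>k$, we have $|C_{2m}|\ge q^{2m-k-1}$.
\end{lem}

\begin{proof}
Let $a,c\in\ff_q[X]$ be coprime and monic, of degrees $m$ and $m-k$. Bézout's identity gives $b,d$ with $ad-bc=1$, $\deg b<m$ and $\deg d<m-k$. By \eqref{formula}, the resulting matrix has length $2m$. So $|C_{2m}|\ge N(m,m-k)$, where $N(i,j)$ is the number of coprime monic pairs of degrees $i$ and $j$.

The value of $N$ is classical. Sorting all monic pairs by their greatest common divisor gives
\[q^{i+j}=\sum_{l=0}^{\min(i,j)}q^l\,N(i-l,j-l).\]
For $i,j\ge1$, subtract $q$ times the same identity for $(i-1,j-1)$. This leaves
\[N(i,j)=q^{i+j}-q^{i+j-1}\ge q^{i+j-1}.\qedhere\]
\end{proof}

\section{Proof of Corollary \ref{corprod}}\label{sec:prod}

\subsection{Direct products with a free group}

\begin{proof}[Proof of part (1)]
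Put $\rho:=2r-1$, and let $C^H_n$ and $C^F_n$ be the spheres of the two factors. We have $\|\one_{C^H_j}\|_{op}\le|C_j^H|\le|S|^j\le\rho^{j/2}$. Theorem \ref{trees}, applied to the Cayley tree of $F_r$, gives $\|\one_{C^F_j}\|_{op}\le(j+1)\rho^{j/2}$. The word length on $H\times F_r$ is the sum of the two word lengths, so
\[\|\one_{C_n}\|_{op}=\Big\|\sum_{j=0}^n\one_{C^H_j}\otimes\one_{C^F_{n-j}}\Big\|_{op}\le(n+1)^2\rho^{n/2}.\]
Since $|C_n|\ge|C^F_n|\ge\rho^n$, this is a bound of the form \eqref{spheres}.
\end{proof}

\subsection{The lamplighter group}

\begin{proof}[Proof of part (2)]
We use the relation $Du_bD^{-1}=u_{X^2b}$. Let $\Phi_N\subset W$ consist of the elements $D^ju_b$ with $|j|\le N$ and $b$ in the $\ff_q$-span of $\{X^{2i}\mid |i|\le N\}$. Left multiplication by $u_\beta$, for $\beta\in\ff_q$, preserves $\Phi_N$. Left multiplication by $D$ moves a proportion $1/(2N+1)$ of it outside. So the unit vectors $\xi_N:=\one_{\Phi_N}/\sqrt{|\Phi_N|}$ satisfy $\|\delta_w*\xi_N-\xi_N\|_2\to0$ for the generators $w$, and hence for all $w\in W$. It follows that, for every finite $E\subset W$,
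\[\|\one_E\|_{op}\ge|E|=\sqrt{|E|}\,\|\one_E\|_2 ,\]
whether the norm is computed in $W$ or in a group containing it.

Let $\ell$ be a proper length function on $W$, and let $\kappa:=\max_{S_W}\ell$. Take for $E$ the ball of radius $(3m+1)\kappa$ in $W$. It contains the $q^{m+1}$ elements
\[u_{\beta_0}Du_{\beta_1}D\cdots Du_{\beta_m}D^{-m}=u_{\beta_0+\beta_1X^2+\dots+\beta_mX^{2m}}\qquad(\beta_0,\dots,\beta_m\in\ff_q).\]
So $\|\one_E\|_{op}/\|\one_E\|_2$ grows exponentially in $m$, while the radius grows at most linearly. As $\one_E$ is radial on $W$, this rules out RRD for $W$. Taking for $\ell$ the restriction of a proper length function on a larger group rules out RD for that group.
\end{proof}

The last assertion of Corollary \ref{corprod} follows from the two parts and Corollary \ref{corSL}, since $|S_W|=q+1$.

\end{document}
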